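# Provable Scaling Laws for Energy-Filtered Neural-Network Quantum States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of transformer wave functions show that the $V$-score, a normalized energy variance, falls as a power of compute. At fixed compute per site it is nearly independent of the number of sites $N$. We prove a stronger law for every finite-range, translation-invariant spin Hamiltonian. For any $\delta>0$, an explicit network reaches a $V$-score $O(N^{-1+\delta})$ at forward cost $O(N)$, and $O(1/N)$ at cost $N^{1+\delta}$. Its energy density can be as close as desired to that of the ground state. In two dimensions, the total variance can be brought below any fixed $v$ at polynomial cost $N^{O(1/v)}$. To our knowledge, guarantees of this kind existed only in one dimension. The same $V$-scores are attained at higher energy densities, so a $V$-score exponent cannot by itself measure ground-state complexity. The gain comes with long-range fluctuations, for which an uncertainty relation provides a matching lower bound and a diagnostic.

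## I. Introduction

Power laws relating loss to compute are a standard tool in deep learning [2,3]. They are used to extrapolate from small training runs, and also to rank tasks by difficulty. The second use presumes that the measured curve is close to the best that the available compute allows.

Rende et al. [1] brought this approach to Neural-Network Quantum States (NQS) [4]. They trained transformers on four Heisenberg models with up to $20\times20$ sites and measured the $V$-score [5],

$$V=N\,\frac{\mathrm{Var}(H)}{\langle H\rangle^2}.\tag{1}$$

Their data follow

$$V=A\,f^{-\alpha}N^{\beta},\qquad \beta\approx\alpha,\tag{2}$$

where $f$ is the training compute. The exponent $\alpha$ decreases from $1.29$ to $0.40$ with frustration, and they propose it as a measure of representational difficulty. Related theory covers information-theoretic limits of autoregressive networks [6] and power laws in training time for wide, lazily trained networks [7]. It does not determine how small $V$ can be at a given cost.

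The closest results on that question concern energy filters for tensor networks. Bañuls, Huse and Cirac [8] studied filtered product states on chains. Rai, Cirac and Alhambra [9] proved that, in one dimension, constant variance is reached with quasilinear bond dimension. Smaller variances follow when the energy distribution is sufficiently close to Gaussian. In higher dimensions, their bond dimension is polynomial only for variance $\Omega(\log N)$, and no efficient contraction is guaranteed.

We combine filtering with the cumulant expansion of time-evolved amplitudes [10], whose short-time convergence for product states was established by Wild and Alhambra [11]. We then give a construction that works beyond short times. There are three main results:

1. For every local Hamiltonian, $V$ can be made $O(1/N)$ at nearly linear cost. A law of the form (2) for the optimal $V$-score must have $\beta\le\alpha-1$.
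2. In two dimensions, any fixed total variance can be reached at polynomial cost, with no assumption on the spectrum.
3. These bounds hold far from the ground state as well as near it. The product of $V$ with a suitable structure factor, by contrast, cannot be lowered by the filter.

All results are analytical and concern the large-$N$ limit. Proofs are in the Methods.

## II. Local Spin Models

We consider $N=L^d$ spins-$1/2$ on a periodic lattice, with a translation-invariant Hamiltonian

$$H=\sum_x h_x,\qquad \|h_x\|\le1,\qquad \mathrm{Tr}\,h_x=0 .$$

Each $h_x$ is supported on a cube of fixed side $r$. After a choice of units, this includes the square and triangular $J_1$-$J_2$ models of Ref. [1] at all couplings. The ground-state energy per site tends to a limit $e_0$, and we assume $e_0<0$.

We use the following terms.

- The **cost** $C$ of a wave function is the number of operations needed to evaluate one unnormalized amplitude from stored parameters. Operations are arithmetic, exponentials and comparisons. In Ref. [1], $f$ is $C$ times the numbers of samples and optimization steps, so $f\propto C$ when these are fixed.
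- A **local network** is $\psi(\sigma)=\exp\sum_xF_x(\sigma)$. Each complex function $F_x$ depends on spins within a fixed distance of $x$, and $|\mathrm{Re}\,F_x|$ is bounded independently of $N$. Examples are short-range Jastrow states and sum-pooled convolutional networks of fixed size.
- A **block state** is a product of identical vectors without vanishing amplitudes on cubes of fixed side $\ell$. Leftover sites are in the state $|+\rangle$. It is a local network.
- An **extensive observable** is a sum of $O(N)$ bounded Hermitian terms of fixed range, with boundedly many terms per site.

Wave functions are normalized whenever they appear in norms or expectation values, unless stated otherwise. We write $\Delta O=\sqrt{\mathrm{Var}(O)}$.

## III. Asymptotic Behaviour of the $V$-score

Given a local network $\psi$, define its energy cumulants $\kappa_j$ by

$$\langle\sigma|e^{zH}|\psi\rangle=\psi(\sigma)\exp\sum_{j\ge1}\kappa_j(\sigma)z^j .\tag{3}$$

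The first cumulant is the usual local energy, and each $\kappa_j$ is a sum of local features. We feed the first $k$ of them to one layer of exponential units:

$$\Phi_k(\sigma)\propto\psi(\sigma)\sum_{m=-n}^{n}c_m\exp\Big[im\varphi+\sum_{j=1}^k\kappa_j(\sigma)(-im\tau)^j\Big].\tag{4}$$

The numbers $n$, $\tau$ and $c_m$ are given explicitly in the Methods. The angle $\varphi$ is the only parameter to be tuned.

**Theorem 1.** *Let $\psi$ be a local network and let $O_1,\dots,O_p$ be extensive observables. There are constants $A$ and $B>1$, independent of $N$ and $k$, with the following property. For every $k\ge2$, some choice of $\varphi$ gives a state $\Phi_k$ of cost at most $B^kN$ with*

$$\mathrm{Var}_{\Phi_k}(H)\le A\,N^{4/(k+2)},\tag{5}$$

$$|\langle H\rangle_{\Phi_k}-\langle H\rangle_\psi|\le A\big(\Delta_\psi H+\sqrt N\big),\tag{6}$$

$$\|(O_i-\langle O_i\rangle_\psi)\Phi_k\|\le A\big(\Delta_\psi O_i+N^{k/(k+2)}\big).\tag{7}$$

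Suppose $k$ is fixed and $\psi$ has variances of order $N$. Then the filter leaves the energy density and the chosen local correlations unchanged as $N\to\infty$.

Now fix $e\in[e_0,0)$ and $0<\epsilon<|e|$. Let $V_*(C,N)$ be the infimum of $V$ over wave functions of cost at most $C$ whose energy per site is within $\epsilon$ of $e$. The choice $e=e_0$ is the ground-state problem.

**Corollary 1.** *There are constants $A,B,a$, depending on $H$, $e$ and $\epsilon$, such that for all large $N$ and all $C\ge B^2N$,*

$$V_*(C,N)\le\frac AN\,N^{a/\ln(C/N)}.\tag{8}$$

*In particular, $V_*(N^{1+\delta},N)=O(1/N)$ for every $\delta>0$.*

The series (3) has a finite radius of convergence, so this construction stops at a variance of order one. Smaller variances require amplitudes at longer times, which are hard to compute in general [11]. In two dimensions, we avoid this obstacle by designing the initial state. We insert thin parallel walls, prepared by evolving a product state backward for different times. At every moment, one family of walls is close to a product state and separates the plane into strips.

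**Theorem 2.** *Let $d=2$, and fix $e$ and $\epsilon$ as above. There is a constant $A$ such that, for all large $N$ and every $v\in[1/\ln^2N,\,1]$, some wave function of cost at most $N^{A/v}$ satisfies*

$$|\langle H\rangle/N-e|\le\epsilon,\qquad \mathrm{Var}(H)\le v .$$

Unlike Ref. [9], this theorem does not filter a prescribed product state. It prescribes only the energy density. Table I compares the results.

| Wave function | Cost | $V$-score | Status |
|---|---|---|---|
| Transformer [1], fixed depth | $\propto N$ | $\propto N^{\beta-\alpha}$, with $\lvert\beta-\alpha\rvert\le0.08$ | Fit, four models |
| $\Phi_k$, fixed $k$ | $O(N)$ | $O(N^{-1+4/(k+2)})$ | Proved, any $d$ |
| $\Phi_k$, $k\propto\ln N$ | $N^{1+\delta}$ | $O(1/N)$ | Proved, any $d$ |
| Filtered walls | $N^{O(1/v)}$ | $O(v/N)$ | Proved, $d=2$ |

*Table I. Dependence of the $V$-score on system size and cost.*

### A. Size Consistency

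In Ref. [1], size consistency is the relation $\beta\approx\alpha$, which makes $V$ independent of $N$ at fixed cost per site. The optimal $V$-score does not behave this way.

Suppose that $V_*\ge A'C^{-\alpha}N^\beta$, with $A'>0$, holds along $C=N^{1+\delta}$ for all small $\delta>0$. Corollary 1 gives $\beta-\alpha(1+\delta)\le-1$. Letting $\delta\to0$ yields

$$\beta\le\alpha-1 .\tag{9}$$

Moreover, every decay exponent can be matched. Taking $k=6$ gives $V_*\le AN^{-1/2}$ at cost $B^6N$. Hence, for **every** $\alpha>0$,

$$V_*\le A\,(C/N)^{-\alpha}\qquad\text{whenever } B^6\le C/N\le N^{1/(2\alpha)} .$$

Frustration affects only the constants in this statement.

For $e>e_0$ and small $\epsilon$, these states have a vanishing $V$-score and a relative energy error bounded away from zero. The empirical proportionality between the two quantities [5] therefore fails for wave functions of linear cost.

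The next result identifies what the filter gives up in exchange.

**Proposition 1.** *Let $\psi$ be a block state with $\mathrm{Var}_\psi(H)\ge\gamma N$ for a fixed $\gamma>0$. There is an explicit extensive observable $O$ with the following property. Put $G=i[H,O]$. Every state $\Phi$ with $\langle G\rangle_\Phi=\langle G\rangle_\psi+o(N)$ obeys*

$$\mathrm{Var}_\Phi(H)\,\mathrm{Var}_\Phi(O)\ge(1-o(1))\,\mathrm{Var}_\psi(H)\,\mathrm{Var}_\psi(O).\tag{10}$$

*For fixed $k\ge2$, apply Theorem 1 with the observables $O$ and $G$. Then*

$$\mathrm{Var}_{\Phi_k}(H)=\Theta\big(N^{4/(k+2)}\big),\qquad \mathrm{Var}_{\Phi_k}(O)=\Theta\big(N^{2k/(k+2)}\big).$$

Thus the exponent in Eq. (5) is exact for these states. No state with the same local correlations and fluctuations of $O$ of the same order does better by more than a constant factor.

The product of $V$ with the structure factor $\mathrm{Var}(O)/N$ is size consistent along this family, and monitoring it exposes the filter. Long-range correlations generated by exact energy filters were studied in Ref. [12].

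### B. Robustness of the Scaling Law

Theorem 1 also holds when $\psi$ is projected onto a sector of fixed magnetization conserved by $H$. The reason is that its proof controls relative errors configuration by configuration. The state (4) inherits every lattice symmetry shared by $H$ and $\psi$, and it is real when both are real.

A weaker filter needs no locality at all, and so applies to any real-valued transformer. Let $H$ be real, and let $\psi$ be real and nowhere zero, with local energy $E_L$. Put $a_{\sigma\sigma'}=H_{\sigma\sigma'}\psi(\sigma')/\psi(\sigma)$. Let $d_1$ and $d_2$ be the root-mean-square values, under $|\psi|^2$, of

$$D_1(\sigma)=\sum_{\sigma'}a_{\sigma\sigma'}\,[E_L(\sigma')-E_L(\sigma)],\qquad D_2(\sigma)=\sum_{\sigma'}|a_{\sigma\sigma'}|\,[E_L(\sigma')-E_L(\sigma)]^2 .$$

**Proposition 2.** *For every $s>0$ there is a real $E$ such that $\Phi\propto\psi\,\exp[-(E_L-E)^2/4s^2]$ satisfies*

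$$\|(H-E)\Phi\|\le\sqrt2\Big(s+\frac{d_1}{2s}+\frac{d_2}{4s^2}\Big),\qquad (E-\langle H\rangle_\psi)^2\le2\big(\mathrm{Var}_\psi(H)+s^2\big).$$

Suppose that $d_1=O(N^{2/3})$, $d_2=O(N)$ and $\mathrm{Var}_\psi(H)=O(N)$. Then $s=N^{1/3}$ gives $V=O(N^{-1/3})$ at unchanged, nonzero energy density. These conditions hold for real block states. For a trained network they can be tested by Monte Carlo sampling. Each amplitude of $\Phi$ costs one local-energy evaluation of $\psi$.

## IV. Conclusions

For every Hamiltonian in our class, the $V$-score admits a provable scaling law that improves on the size-consistent form (2) by almost a factor of $N$. In two dimensions, arbitrarily small constant variances are available at polynomial cost.

These bounds hold throughout the interval of energy densities $[e_0,0)$. An exponent fitted to $V$ therefore describes a particular family of trained networks. It is not a limit imposed by the ground state. Comparisons across architectures at large $N$ should also report energies and fluctuations of extensive observables.

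Two questions remain open. One is whether Theorem 2 extends to $d\ge3$, where walls prepared for different times would have to cross. The other is whether training ever discovers filters of this kind on its own.

## Methods

### A. Filter and Error Estimates

We use the cosine window of optimal phase estimation [13]. Averaging over its centre removes the need for any information about the spectrum.

**Lemma 1.** *Let $\psi$ be a unit vector and $T>0$. Put*

$$n+1=\lceil2NT/\pi\rceil,\quad \tau=\frac T{n+1},\quad U=e^{-i\tau H},\quad c_m=\frac1{\sqrt{n+1}}\cos\frac{\pi m}{2n+2}.$$

*Suppose that vectors $u_m$, not necessarily normalized, satisfy $\|u_m-U^m\psi\|\le\eta\le1/2$ for $|m|\le n$. Given Hermitian operators $O_1,\dots,O_p$ and real numbers $o_i$, there is an angle $\varphi$ such that the normalization $\Phi$ of $u(\varphi)=\sum_{|m|\le n}c_me^{im\varphi}u_m$ exists and obeys*

$$\Delta_\Phi H\le\sqrt{p+1}\,\big(9/T+4N\eta\big),\tag{11}$$

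$$\|(O_i-o_i)\Phi\|\le2\sqrt{p+1}\,\Big(\|(O_i-o_i)\psi\|+T\|[H,O_i]\|+\eta\|O_i-o_i\|\Big).\tag{12}$$

*Proof.* The coefficients vanish at $m=\pm(n+1)$ and satisfy

$$\sum_{m=-n}^{n}c_m^2=1,\qquad\sum_{m=-n}^{n+1}(c_m-c_{m-1})^2=2-2\cos\frac\pi{2n+2}\le\Big(\frac\pi{2n+2}\Big)^2 .$$

Draw $\varphi\in[0,2\pi)$ with density proportional to $\|u(\varphi)\|^2$. By Parseval's identity, the normalizing constant is $\sum_mc_m^2\|u_m\|^2\ge1/4$.

Put $\Lambda=\pi/2\tau$, so that $N\le\Lambda\le N+\pi/2T$. Any two eigenvalues $E,E'$ of $H$ obey $\tau|E-E'|\le\pi$, and hence

$$|E-E'|\le\Lambda\,|e^{-i\tau E}-e^{-i\tau E'}|.$$

A variance is half the mean squared difference of two independent samples. It is also at most the mean squared distance from any constant. Therefore $\Delta_\Phi H\le\Lambda\|(e^{i\varphi}U-1)\Phi\|$.

Next,

$$(e^{i\varphi}U-1)u(\varphi)=\sum_{m=-n}^{n+1}e^{im\varphi}\,(c_{m-1}Uu_{m-1}-c_mu_m).$$

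By Parseval's identity and the triangle inequality, the root-mean-square value of $\Delta_\Phi H$ is at most

$$2\Lambda\Big(\frac\pi{2n+2}+2\eta\Big)\le\frac{\pi^2/2+\pi}T+4N\eta\le\frac9T+4N\eta .$$

Similarly, the mean of $\|(O_i-o_i)\Phi\|^2$ is at most $4\sum_mc_m^2\|(O_i-o_i)u_m\|^2$. Since $\|[O_i,U^m]\|\le T\|[H,O_i]\|$, each norm in this sum is bounded by the bracket in Eq. (12).

Divide each of the $p+1$ squared quantities by the bound on its mean, and add the results. The sum has mean at most $p+1$, so it is at most $p+1$ for some $\varphi$. ∎

### B. Cumulant Expansion and Operation Count

The next lemma adapts the short-time expansion of Ref. [11] to local networks. Its proof uses Dobrushin's induction [14].

**Lemma 2.** *For a local network there is $z_0>0$, independent of $N$, such that Eq. (3) holds for all $\sigma$ and $|z|<z_0$, with $|\kappa_j|\le Nz_0^{-j}$. Each $\kappa_j$ is a sum of contributions from connected clusters of at most $j$ terms. Computing $\kappa_1,\dots,\kappa_k$ costs $e^{O(k)}N$. The same holds if $H$ is replaced by any subset of its terms.*

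*Proof.* Define $\tilde h_x$ by

$$\langle\sigma|\tilde h_x|\sigma'\rangle=\langle\sigma|h_x|\sigma'\rangle\,\psi(\sigma')/\psi(\sigma).$$

The ratio involves boundedly many $F_y$. Thus $\tilde h_x$ has bounded support, and its absolute row sums are at most a constant $J$. Let each support overlap at most $q$ supports, its own included. Connectedness refers to this overlap relation.

Fix $\sigma$. For a set $S$ of terms, put

$$Z_S(z)=\sum_{\sigma'}\langle\sigma|\exp\Big(z\sum_{x\in S}\tilde h_x\Big)|\sigma'\rangle .$$

For the full set this is $Z=\langle\sigma|e^{zH}|\psi\rangle/\psi(\sigma)$. The functional $M\mapsto\sum_{\sigma'}\langle\sigma|M|\sigma'\rangle$ factorizes over disjoint supports. It is bounded by the maximal absolute row sum, which is a submultiplicative norm.

Put $\rho_S=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}Z_{S'}$. This quantity factorizes over connected components. It collects those words of the exponential series that use every term of $S$, so

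$$|\rho_S|\le(e^{|z|J}-1)^{|S|}.$$

Since $Z_S=\sum_{S'\subseteq S}\rho_{S'}$, separating the component that contains $x\in S$ gives

$$Z_S=Z_{S\setminus x}+\sum_{\Gamma}\rho_\Gamma\,Z_{S\setminus\Gamma^+}.\tag{13}$$

Here $\Gamma\subseteq S$ runs over connected sets containing $x$. The set $\Gamma^+$ consists of the at most $q|\Gamma|$ terms that overlap $\Gamma$.

Take $z_0=1/(9q^2J)$. Then $y=e^{z_0J}-1\le1/(3\mathrm{e}q^2)$, where $\mathrm e$ is Euler's number. We show by induction on $|S|$ that, for $|z|\le z_0$,

$$|Z_S/Z_{S\setminus x}-1|\le1/(q+1).$$

The inductive hypothesis gives $|Z_{S\setminus\Gamma^+}/Z_{S\setminus x}|\le(1+1/q)^{q|\Gamma|}\le\mathrm e^{|\Gamma|}$. A connected set of size $j$ containing $x$ is traced out by a walk of $2(j-1)$ steps, so there are at most $q^{2(j-1)}$ such sets. Equation (13) then gives

$$|Z_S/Z_{S\setminus x}-1|\le\frac{\mathrm ey}{1-\mathrm eq^2y}\le\frac1{2q^2}\le\frac1{q+1}.$$

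Consequently $Z$ has no zeros in the disc, and $|\ln Z|\le N\ln(1+1/q)\le N$. Cauchy's estimate bounds $\kappa_j$.

Finally, write $\ln Z=\sum_SL_S$ with $L_S=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}\ln Z_{S'}$. For disconnected $S$ we have $L_S=0$, because logarithms add over components. Giving each term its own coupling shows that $L_S$ contains only monomials involving all couplings in $S$. Hence $L_S=O(z^{|S|})$.

Only the $e^{O(k)}N$ connected sets with $|S|\le k$ therefore contribute up to order $k$. Each contribution is computed from at most $2^k$ matrices on $O(k)$ spins, at cost $e^{O(k)}$. ∎

Truncate Eq. (3) at order $k$, with $z=-it$ and $\theta=|t|/z_0<1$. Every amplitude then has relative error at most

$$\exp\Big(\frac{N\theta^{k+1}}{1-\theta}\Big)-1.\tag{14}$$

The same number bounds the error in norm.

*Proof of Theorem 1.* Set $T=\tfrac14z_0N^{-2/(k+2)}$. Let $u_m$ be the truncated expansion at $t=m\tau$, so that $u(\varphi)$ is the state (4). By Eq. (14), we may take $\eta=\tfrac18N^{-k/(k+2)}$.

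Apply Lemma 1 to $H,O_1,\dots,O_p$, centred at their means in $\psi$. Both $1/T$ and $N\eta$ are $O(N^{2/(k+2)})$, which gives Eq. (5). Equation (12) for $H$, where the commutator vanishes, gives Eq. (6). Since $\|[H,O_i]\|=O(N)$, it also gives Eq. (7).

The cumulants cost $e^{O(k)}N$. The output layer has $2n+1=O(N)$ units, each of cost $O(k)$. No constant depends on $k$. ∎

*Proof of Corollary 1.* The sum of the terms inside a cube of side $\ell$ has lowest eigenvalue $e_0\ell^d+O(\ell^{d-1})$. Being traceless, it also has a nonnegative eigenvalue. Some vector on the cube therefore has energy $e\ell^d+O(\ell^{d-1})$, and a small perturbation removes any zero amplitudes.

The resulting block state has energy density $e+O(1/\ell)+o(1)$. Its variance is $O(N)$, because each term is correlated with boundedly many others. Choose $\ell$ large and apply Theorem 1 with $k=\lfloor\ln(C/N)/\ln B\rfloor$. Equations (5) and (6) give Eq. (8), with $a=4\ln B$. ∎

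### C. Time-Shifted Walls

In this subsection $d=2$. Divide the lattice into horizontal slices of height between $r$ and $2r$. Matrix product states (MPS) and operators (MPO) run vertically along a strip, with one tensor per slice and periodic closure.

We first compress time evolution on strips by sampling its Dyson series. Sampling across a cut is the idea behind circuit cutting [15].

**Lemma 3.** *Let $Q$ be an evolution of duration $O(T)$ under $\sum_x\lambda_x(s)h_x$, with piecewise constant $|\lambda_x|\le1$. Assume that each term that occurs lies inside one of several disjoint vertical strips of width $O(W)$. For any vector $\xi$ and any $0<\eta<1$, there is a product $\tilde Q$ of MPOs, one per strip, with*

$$\|(\tilde Q-Q)\xi\|\le\eta\|\xi\|,$$

*and bond dimension $D=O(N\eta^{-2})\,e^{O(TW)}$.*

*Proof.* A cut is a boundary between adjacent slices of one strip. There are at most $N$ cuts. Expand the terms crossing a cut $y$ in Pauli strings, as $\sum_Pb_P(s)P$. Their total weight $\mu_y=\sum_P\int|b_P|\,ds$ is at most $\mu=O(TW)$.

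Let $\omega_y$ be independent Poisson processes of pairs $(P,s)$, with intensities $|b_P(s)|$. The Dyson series in the crossing terms reads

$$Q=\mathbb E\Big[Q_\omega\prod_y\vartheta_y\Big],\qquad \vartheta_y=e^{\mu_y}\prod_{(P,s)\in\omega_y}\frac{-ib_P(s)}{|b_P(s)|}.$$

Here $Q_\omega$ is the evolution of the uncoupled slices, interrupted by the sampled Pauli strings. It is a tensor product over slices. Each factor depends only on the two adjacent $\omega_y$.

At each cut, replace the expectation $\mathbb E_y$ by an empirical mean $\hat{\mathbb E}_y$ over $D$ independent samples. The sample labels become bond indices, so the result $\tilde Q$ has the required form.

Expand $\prod_y[\mathbb E_y+(\hat{\mathbb E}_y-\mathbb E_y)]$. The error $(\tilde Q-Q)\xi$ becomes a sum over nonempty sets $\mathcal Y$ of cuts at which the difference is taken. Terms with different $\mathcal Y$ are orthogonal in expectation.

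Averaging over the cuts outside $\mathcal Y$ resums their Dyson series. What remains is a unitary multiplied by $\prod_{y\in\mathcal Y}\vartheta_y$. Centring cannot increase a mean square, and each empirical mean reduces it by a factor $D$. The term $\mathcal Y$ thus has mean square at most $(e^{2\mu}/D)^{|\mathcal Y|}\|\xi\|^2$. Summing,

$$\mathbb E\|(\tilde Q-Q)\xi\|^2\le\big[(1+e^{2\mu}/D)^N-1\big]\|\xi\|^2 .$$

For $D\ge2Ne^{2\mu}/\eta^2$ this is at most $\eta^2\|\xi\|^2$. Some choice of samples attains the bound. ∎

*Proof of Theorem 2.* Put $T=20/\sqrt v$, so that $T\le20\ln N$. Put $w=\lceil A_1\ln N\rceil$, where $A_1$ is a large constant independent of $v$. Take $z_0\le1$ from Lemma 2 for the state $|+\rangle^{\otimes N}$, and set $t_j=jz_0$ for $|j|\le\lceil T/z_0\rceil$.

**Step 1: the initial state.** A wall is a band of $3w$ consecutive columns. Divide the columns into periods of width between $W$ and $2W$. Each period starts with one wall for each label $j$, in a fixed order, and ends with a bulk band.

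Choose $W=O(Tw)$ so that the walls occupy at most a small fixed fraction $\epsilon'$ of the sites. Since $W=O(\ln^2N)$, there are many periods when $N$ is large.

Let $\psi^0$ consist of the $\ell\times\ell$ block vectors of Corollary 1 in the bulk bands, and $|+\rangle$ on all other sites. Write $H_R$ for the sum of the terms inside a wall $R$, and $j(R)$ for its label. Define

$$\psi=\prod_Re^{+it_{j(R)}H_R}\,\psi^0 .$$

The sum of the terms inside blocks has variance $O(N)$ in $\psi$. Its mean differs from $eN$ by $O((\epsilon'+1/\ell)N)+o(N)$. The remaining terms have total norm of the same order. We can therefore fix $\epsilon'$ and $\ell$ so that

$$\|(H-eN)\psi\|\le\epsilon N/4 .\tag{15}$$

We now approximate $e^{-itH}\psi$ for an arbitrary $|t|\le T$. Choose $j$ with $|t-t_j|\le z_0/2$, and call the walls with label $j$ *active*.

Split each active wall into a left flank $X$, a core and a right flank $Y$, each of width $w$. Call the regions between active walls *interiors*. Removing the cores leaves strips of width $O(W)$, each made of an interior and two flanks.

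**Step 2: decoupling the evolution.** We use the decomposition of Haah, Hastings, Kothari and Low [16]. Let $K$ be the sum of the terms inside active walls, and $K'$ the sum of those inside flanks. Let $H_I=H-K$, the sum of the terms that meet an interior.

The unitaries $e^{-itH}e^{itK}$ and $e^{-it(K'+H_I)}e^{itK'}$ have generators $e^{-isK}H_Ie^{isK}$ and $e^{-isK'}H_Ie^{isK'}$, respectively. By Duhamel's formula, the two unitaries differ in norm by at most

$$T^2\max_{|s|\le T}\big\|[K-K',\,e^{-isK'}H_Ie^{isK'}]\big\| .$$

The Lieb–Robinson bound [17] provides a constant $v_{\rm LR}$ such that

$$\|[h_x(s),h_y]\|\le O(1)\,e^{v_{\rm LR}|s|-|x-y|}$$

under evolution by any subset of the terms. Every term of $K-K'$ meets a core, so its distance from the terms of $H_I$ is at least $w-2r$. The difference is therefore $O(N^2T^2e^{v_{\rm LR}T-w})$, which is at most $N^{-4}$ for large $A_1$.

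It follows that $\|e^{-itH}\psi-Q\xi\|\le N^{-4}$, where

$$Q=e^{-it(K'+H_I)}e^{itK'}\prod_{R\ \rm inactive}e^{it_{j(R)}H_R},\qquad \xi=\bigotimes_{R\ \rm active}\chi_R\otimes\psi^0_{\rm interiors},$$

and $\chi_R=e^{-i(t-t_j)H_R}|+\rangle_R$. The operator $Q$ acts separately on the strips and does not touch the cores.

**Step 3: factorizing an active wall.** Fixing the spins of a wide band can decouple the two sides of a weakly evolved state. A similar mechanism underlies algorithms for shallow circuits [18].

Apply Lemma 2 to $\chi_R$ and truncate at order $k=\lfloor w/r\rfloor$. By Eq. (14) with $\theta\le1/2$, the error is at most $N^{-5}$ for large $A_1$. No retained cluster meets both flanks. For each core configuration $b$, the truncated amplitude is therefore a rank-one matrix in the configurations of $X$ and $Y$.

Lemma 3 also gives an MPS $\tilde\chi_R$ within $N^{-5}$ of $\chi_R$. Let $M^b$ be the matrix of its amplitudes at fixed $b$, with singular values $s_1^b\ge s_2^b\ge\cdots$. Comparing the two approximations shows that

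$$\sum_b\sum_{i\ge2}(s_i^b)^2\le(2N^{-5})^2.\tag{16}$$

We make $M^b$ exactly rank one by cross approximation with a random pivot [19]. For a nonzero matrix $M$, draw an entry $(x_0,y_0)$ with probability $|M_{x_0y_0}|^2/\|M\|_F^2$, and set

$$M^\times_{xy}=M_{xy_0}M_{x_0y}/M_{x_0y_0}.$$

For $M=0$, set $M^\times=0$. By the Cauchy–Binet formula,

$$\mathbb E\|M-M^\times\|_F^2\le\frac{\sum_{x,y,x_0,y_0}|M_{xy}M_{x_0y_0}-M_{xy_0}M_{x_0y}|^2}{\|M\|_F^2}=\frac{4\sum_{i<i'}s_i^2s_{i'}^2}{\sum_is_i^2}\le4\sum_{i\ge2}s_i^2 .\tag{17}$$

The pivot can be drawn one spin at a time. At each step, compute the conditional probability by contracting the MPS, and compare it with a uniform random threshold.

Use the same list of thresholds for all $b$. By Eqs. (16) and (17), some fixed list gives a total error of at most $4N^{-5}$. Store that list among the parameters. The pivot is then a deterministic function of $b$, computable at cost polynomial in $N$, $D$ and $2^W$.

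We have replaced $\chi_R$ by a vector within $5N^{-5}$ of it. Doing this for all active walls gives a vector $\xi'$ with $\|\xi'-\xi\|\le10N^{-4}$.

**Step 4: evaluating an amplitude.** Apply Lemma 3 to $Q$ and $\xi'$, with accuracy $N^{-4}$. For large $N$, the vector $u_t=\tilde Q\xi'$ satisfies

$$\|u_t-e^{-itH}\psi\|\le N^{-2}.$$

To evaluate $u_t(\sigma)$, read the core configurations from $\sigma$ and compute the pivots. With the cores fixed, $\xi'$ is a product over strips, divided by the pivot entries.

The factor on each strip consists of three MPS. Two of them are a row of one matrix $M^b$ and a column of the next. The third is $\psi^0$ on the interior, which has bond dimension $2^{O(W)}$.

Contracting these with $\tilde Q$ and $\langle\sigma|$ is a one-dimensional calculation on each strip. Its cost is polynomial in $N$, $D$ and $2^W$. Since $W=O(T\ln N)$, this cost is $N^{O(T^2)}$.

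**Step 5: filtering.** Apply Lemma 1 to the $O(NT)$ vectors $u_{m\tau}$, with $\eta=N^{-2}$, $O_1=H$ and $o_1=eN$. For large $N$, Eqs. (11), (12) and (15) give

$$\Delta H\le\sqrt2\Big(\frac{9\sqrt v}{20}+\frac4N\Big)\le\sqrt v,\qquad |\langle H\rangle-eN|\le2\sqrt2\Big(\frac{\epsilon N}4+\frac2N\Big)\le\epsilon N .$$

The total cost is $N^{O(T^2)}=N^{O(1/v)}$. ∎

### D. Fluctuation Bound and Local-Energy Filter

*Proof of Proposition 1.* Let $P_x$ project onto the state of the blocks and leftover sites met by $h_x$. Put $O=i\sum_x[h_x,P_x]$.

Since $P_x\psi=\psi$ and $P_xh_x\psi=\langle h_x\rangle_\psi\psi$, we have $O\psi=i(H-\langle H\rangle_\psi)\psi$. Hence

$$\mathrm{Var}_\psi(O)=\mathrm{Var}_\psi(H),\qquad\langle G\rangle_\psi=-2\,\mathrm{Var}_\psi(H).$$

The uncertainty relation $\mathrm{Var}_\Phi(H)\,\mathrm{Var}_\Phi(O)\ge\langle G\rangle_\Phi^2/4$ now gives Eq. (10).

In a block state, $O$ and $G$ have variance $O(N)$. Equation (7) therefore gives $\langle G\rangle_{\Phi_k}=\langle G\rangle_\psi+o(N)$ and $\mathrm{Var}_{\Phi_k}(O)=O(N^{2k/(k+2)})$. This upper bound and that of Eq. (5) multiply to $O(N^2)$. By Eq. (10), the product of the variances is $\Omega(N^2)$, so both bounds are attained up to constants. ∎

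*Proof of Proposition 2.* Let $g(x)\propto e^{-x^2/4s^2}$ have unit norm in $L^2(\mathbb R)$. Then

$$\|xg\|=s,\qquad\|g'\|=\frac1{2s},\qquad\|g''\|=\frac{\sqrt3}{4s^2}.$$

Put $u_E=g(E_L-E)\psi$, without normalizing. Since $\sum_{\sigma'}a_{\sigma\sigma'}=E_L(\sigma)$,

$$\frac{[(H-E)u_E](\sigma)}{\psi(\sigma)}=(E_L(\sigma)-E)\,g(E_L(\sigma)-E)+\sum_{\sigma'}a_{\sigma\sigma'}\big[g(E_L(\sigma')-E)-g(E_L(\sigma)-E)\big].$$

Taylor's formula gives $\|g(\cdot+h)-g-hg'\|\le h^2\|g''\|/2$. The right side above thus has $L^2(dE)$ norm at most $s+|D_1|/2s+D_2/4s^2$. Averaging over $\sigma$ gives

$$\int\|(H-E)u_E\|^2\,dE\le\Big(s+\frac{d_1}{2s}+\frac{d_2}{4s^2}\Big)^2 .$$

The function $E\mapsto\|u_E\|^2$ is the probability density of $E_L$ plus independent Gaussian noise of variance $s^2$. It has mean $\langle H\rangle_\psi$ and variance $\mathrm{Var}_\psi(H)+s^2$. The last step of the proof of Lemma 1, applied to these two quantities, completes the proof. ∎

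For a real block state, $D_1$ and $D_2$ are sums of $O(N)$ bounded local functions. The mean of $D_1$ vanishes by antisymmetry under $\sigma\leftrightarrow\sigma'$. Hence $d_1=O(\sqrt N)$ and $d_2=O(N)$, as claimed in Sec. III B.

### E. Validity of the Bounds

The constants are not optimized, and they can grow rapidly as $\epsilon\to0$. The filter of Theorem 1 helps only when the total variance is large compared with the square of a local energy scale. We claim no gain on $20\times20$ lattices, and nothing here contradicts the fits of Ref. [1].

The improvement concerns the $V$-score. We do not claim lower variational energies.

The theorems bound the cost of evaluating amplitudes for suitable parameters. They do not bound the time needed to find those parameters or to equilibrate a Markov chain.

The transformer of Ref. [1] has unbounded attention range and is not a local network. Corollary 1 and Theorem 2 use their own initial states. Among our results, only Proposition 2 acts directly on such a transformer, and only when it is real.
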